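# A short proof of the Do–Thiele generalized Carleson embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the generalized Carleson embedding theorem of Do and Thiele, with both endpoints, from two elementary lemmas. The first is a Vitali covering lemma for a maximal wave packet transform. The second bounds the integrand of the square function by a divergence, so that Green's theorem controls the $L^2$ part of the size. The proof uses no tree selection, no orthogonality between trees, no phase space projection and no discretization.

## 1. The theorem and earlier work

Let $X=\mathbb R\times\mathbb R\times(0,\infty)$, with Lebesgue measure $dy\,d\eta\,dt$. Fix $b>0$ and a compact interval $\Theta\supset[-b,b]$. The *tent* with top $(x,\xi,s)\in X$ is
$$T(x,\xi,s)=\{(y,\eta,t)\in X:\ |y-x|+t\le s,\ \ t(\eta-\xi)\in\Theta\}.$$
We write $T^r(x,\xi,s)$ for the same set with $[-r,r]$ in place of $\Theta$.

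The outer measure $\mu(E)$ is the infimum of $\sum_k s_k$ over countable covers of $E$ by tents $T(x_k,\xi_k,s_k)$. The size of a Borel function $G$ on $T=T(x,\xi,s)$ is
$$S(G)(T)=\Big(\frac1s\int_{T\setminus T^b(x,\xi,s)}|G|^2\Big)^{1/2}+\sup_T|G|.$$
Let $\mu(S(G)>\lambda)$ be the infimum of $\mu(E)$ over Borel sets $E$ such that $S(G1_{X\setminus E})(T)\le\lambda$ for every tent $T$. Put $\|G\|_{L^\infty(S)}=\sup_TS(G)(T)$ and
$$\|G\|_{L^p(S)}^p=\int_0^\infty p\lambda^{p-1}\mu(S(G)>\lambda)\,d\lambda,\qquad \|G\|_{L^{2,\infty}(S)}^2=\sup_{\lambda>0}\lambda^2\mu(S(G)>\lambda).$$

Set $\varepsilon=b/6$. Fix a Schwartz function $\phi$ whose Fourier transform $\widehat\phi(\zeta)=\int e^{-ix\zeta}\phi(x)\,dx$ is supported in $[-\varepsilon,\varepsilon]$. For $f\in L^2+L^\infty$ define
$$F(y,\eta,t)=\int f(x)\,e^{i\eta(y-x)}\,t^{-1}\phi\big(t^{-1}(y-x)\big)\,dx .$$
In Sections 1–4, constants $C$ depend only on $\Theta$, $b$ and $\phi$.

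**Theorem 1** (Do–Thiele). *We have $\|F\|_{L^{2,\infty}(S)}\le C\|f\|_2$, and $\|F\|_{L^p(S)}\le C_p\|f\|_p$ for $2<p\le\infty$.*

This contains [DT, Theorem 5.1] for all of its parameters. There $\Theta=\{\theta:|\alpha\theta+\beta|\le1\}$ with $0<|\alpha|\le1$ and $|\beta|\le0.9$, so $\Theta\supset[-0.1,0.1]$. Also $b\le2^{-8}$ there, and $\widehat\phi$ is supported in $(-2^{-8}b,2^{-8}b)$.

We obtain all exponents from one statement.

**Theorem 2.** *Let $\lambda>0$ and suppose $\int_{|f|>\lambda}|f|^2<\infty$. There is a countable, possibly empty, family of tents $T(x_k,\xi_k,s_k)$, with union $E$, such that*
$$\sum_ks_k\le\frac{40}{\lambda^2}\int_{|f|>\lambda}|f|^2\qquad\text{and}\qquad S(F1_{X\setminus E})(T)\le C\lambda\quad\text{for every tent }T.$$

### Known proofs

The proof in [DT] adapts the energy lemma of Lacey and Thiele [LT1, LT2]. After discretizing the family of tents and reducing to compactly supported $\widehat f$, it has four parts:

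1. It covers the points where $|F|$ is large, using a greedy selection and a $TT^*$ argument.
2. It selects tents of large $L^2$ size in order of frequency, by a double recursion. This is done once for the upper halves of tents and once for the lower halves.
3. It proves a Bessel inequality for these tents, using the "strong disjointness" that the ordering provides.
4. It treats $p=\infty$ separately and interpolates.

Parts 2 and 3 are the main difficulty. To my knowledge, later extensions such as [DO, U, DL] use either the theorem itself or a tree argument of this kind.

A second line of work shows that single tiles can replace trees. In the Walsh model, Amenta and Uraltsev [AU1] prove the embedding by selecting only tiles and dominating the remaining sizes. On the real line, Fraccaroli, Saari and Thiele [FST], improving on [MTT], construct phase space projections controlled by single tile sizes. Di Plinio [D] recently proved Carleson's theorem in UMD spaces from a single tile packing estimate and such a projection. In these real line arguments the work moves into the projection. One builds an auxiliary function, corrects it at each spatial cut, and estimates the errors across scales.

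### What is new

The contribution is the proof, not the statement of Theorem 1 or the principle that single tiles suffice. We keep part 1, in the form of Lemma 3, and remove parts 2–4. Their replacement is the pointwise inequality of Lemma 4, which comes from dividing a smooth function of $(\zeta,\omega)$ by $\zeta-\omega$. No projection is constructed, and no result from time-frequency analysis, Littlewood–Paley theory or outer $L^p$ theory is quoted.

The model for the argument is the classical control of the area integral by the nontangential maximal function, through Green's theorem on a sawtooth region. For this, and for the grand maximal function, see Fefferman and Stein [FS]. Describing a union of tents by a Lipschitz graph, and integrating by parts inside a tent, are also features of [AU2, AU3].

## 2. A covering lemma

Let $P_t(x)=t/\big(\pi(t^2+x^2)\big)$ be the Poisson kernel. Recall that $\int P_t=1$ and $P_t*P_{t'}=P_{t+t'}$. For $r>0$, call a measurable function $g$ an *$r$-packet at $(y,\eta,t)$* if
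$$|g(x)|\le P_t(x-y)\quad\text{and}\quad \operatorname{supp}\widehat g\subset[\eta-r/t,\ \eta+r/t].$$
Let $M_rf(y,\eta,t)$ be the supremum of $|\langle f,g\rangle|$ over all such $g$. Then $M_r$ is sublinear, and
$$M_rf\le\|f\|_\infty,\qquad M_rf(y,\eta,t)\le t^{-1/2}\|f\|_2. \tag{1}$$

If $|h|\le cP_1$ and $\operatorname{supp}\widehat h\subset[-r,r]$, then $c^{-1}e^{i\eta(x-y)}t^{-1}\overline{h((y-x)/t)}$ is an $r$-packet at $(y,\eta,t)$. Hence
$$\Big|\int f(y-tu)\,e^{i\eta tu}\,h(u)\,du\Big|\le c\,M_rf(y,\eta,t). \tag{2}$$
In particular, $|F|\le CM_\varepsilon f$.

**Lemma 3.** *Let $f\in L^2$ and $r,\lambda>0$. The set $\{M_rf>\lambda\}$ is covered by countably many sets $T^{6r}(x_k,\xi_k,s_k)$ with $\sum_k s_k\le20\lambda^{-2}\|f\|_2^2$.*

*Proof.* We choose points $z_k=(y_k,\eta_k,t_k)$ recursively. Let
$$\Omega_k=\{M_rf>\lambda\}\setminus\bigcup_{j<k}T^{6r}(y_j,\eta_j,5t_j).$$
Stop if $\Omega_k$ is empty. Otherwise choose $z_k\in\Omega_k$ so that every point of $\Omega_k$ has $t\le2t_k$. This is possible because $t$ is bounded on $\Omega_1$, by (1).

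The rectangles
$$I_k\times J_k=[y_k-t_k,\ y_k+t_k]\times[\eta_k-2r/t_k,\ \eta_k+2r/t_k]$$
are pairwise disjoint. Indeed, suppose that those with indices $k<l$ meet. Since $t_l\le2t_k$, we get
$$|y_l-y_k|+t_l\le t_k+2t_l\le5t_k,\qquad t_l|\eta_l-\eta_k|\le2r(1+t_l/t_k)\le6r.$$
This contradicts $z_l\in\Omega_l$.

Choose an $r$-packet $g_k$ at $z_k$ with $\langle f,g_k\rangle$ real and greater than $\lambda$. We claim that, for each $k$,
$$\sum_{l:\ t_l\le t_k}t_l\,|\langle g_k,g_l\rangle|\le2. \tag{3}$$
If the $l$-th term is nonzero, the Fourier supports of $g_k$ and $g_l$ meet, so $\eta_k\in J_l$. The intervals $I_l$ belonging to nonzero terms are therefore disjoint. For $x\in I_l$,
$$|\langle g_k,g_l\rangle|\le P_{t_k+t_l}(y_k-y_l)\le4P_{t_k}(y_k-x),$$
because $t_k+t_l\le2t_k$ and $t_k^2+(y_k-x)^2\le2\big((t_k+t_l)^2+(y_k-y_l)^2\big)$. So the $l$-th term is at most $2\int_{I_l}P_{t_k}(y_k-x)\,dx$, and (3) follows.

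For a finite partial sum $\sigma=\sum_{k\le n}t_k$, the Cauchy–Schwarz inequality, symmetry and (3) give
$$\lambda^2\sigma^2\le\|f\|_2^2\,\Big\|\sum_{k\le n}t_kg_k\Big\|_2^2\le2\|f\|_2^2\sum_{k\le n}t_k\sum_{l:\ t_l\le t_k}t_l|\langle g_k,g_l\rangle|\le4\|f\|_2^2\,\sigma .$$
Hence $\sum_k5t_k\le20\lambda^{-2}\|f\|_2^2$.

If the selection never stops, then $t_k\to0$, so no point lies in every $\Omega_k$. In either case the sets $T^{6r}(y_k,\eta_k,5t_k)$ cover $\{M_rf>\lambda\}$. ∎

## 3. A divergence inequality

Put $\Theta'=\Theta\setminus[-b,b]$ and $R=2\varepsilon+\max_{\theta\in\Theta}|\theta|$.

**Lemma 4.** *Let $f\in L^2+L^\infty$ and $\xi\in\mathbb R$. There are smooth real functions $A,B$ on $\mathbb R\times(0,\infty)$ such that, at every $(y,t)$,*
$$\int_{t(\eta-\xi)\in\Theta'}|F(y,\eta,t)|^2\,d\eta\le\partial_tA+\partial_yB,\qquad |A|+|B|\le C\,M_Rf(y,\xi,t)^2 .$$

*Proof.* Replacing $f(x)$ by $e^{-i\xi x}f(x)$, we may assume $\xi=0$. For $m\in C_c^\infty(\mathbb R^2)$ define
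$$K_m(u,v)=\frac1{4\pi^2}\iint m(\zeta,\omega)\,e^{i(u\zeta-v\omega)}\,d\zeta\,d\omega,$$
$$Q_m(y,t)=\iint K_m(u,v)\,f(y-tu)\,\overline{f(y-tv)}\,du\,dv .$$
We need three properties of $Q_m$.

**(a) Positivity.** If $m(\zeta,\omega)=\widehat\psi(\zeta)\overline{\widehat\psi(\omega)}$, then $Q_m=\big|\int f(y-tu)\psi(u)\,du\big|^2$. For $\widehat\psi=\widehat\phi(\cdot-\theta)$, this equals $|F(y,\theta/t,t)|^2$.

**(b) Derivatives.** With $D=\zeta\partial_\zeta+\omega\partial_\omega$,
$$t\,\partial_tQ_m=Q_{Dm},\qquad t\,\partial_yQ_m=Q_{i(\zeta-\omega)m}.$$
Indeed, $Q_m(y,t)$ is the integral of $f(x)\overline{f(x')}$ against
$$\frac1{4\pi^2}\iint m(t\zeta,t\omega)\,e^{i(y-x)\zeta-i(y-x')\omega}\,d\zeta\,d\omega .$$
This is a Schwartz function of $(x,x')$ depending smoothly on $(y,t)$, so we may differentiate under the integral.

**(c) Size.** Suppose $\operatorname{supp}m\subset[-R,R]^2$. As $K_m$ is Schwartz, $|K_m(u,v)|\le c_mP_1(u)P_1(v)$ for some $c_m$. Then
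$$|Q_m(y,t)|\le c_m\,M_Rf(y,0,t)^2 .$$
To see this, let $h(v)=\int K_m(u,v)f(y-tu)\,du$. Applying (2) to $K_m(\cdot,v)$ gives $|h|\le c_mM_Rf(y,0,t)\,P_1$. By Fubini's theorem, $\widehat h$ is supported in $[-R,R]$. Now apply (2) to $\overline h$.

With these properties in hand, set
$$m_0(\zeta,\omega)=\int_{\Theta'}\widehat\phi(\zeta-\theta)\,\overline{\widehat\phi(\omega-\theta)}\,d\theta,\qquad m_1(\zeta,\omega)=m_0(\zeta,\omega)+m_0(-\zeta,-\omega).$$
By (a), the integral in the lemma equals $t^{-1}Q_{m_0}$. Also by (a), the reflected term contributes a nonnegative amount, so $Q_{m_0}\le Q_{m_1}$.

The function $w(\zeta)=m_1(\zeta,\zeta)$ is smooth and even. It vanishes for $|\zeta|\le b-\varepsilon$ and for $|\zeta|\ge R-\varepsilon$. Therefore
$$a(\zeta)=-\int_{|\zeta|}^\infty w(\rho)\,\frac{d\rho}\rho$$
is constant near $0$, smooth, supported in $[-R+\varepsilon,R-\varepsilon]$, and satisfies $\zeta a'(\zeta)=w(\zeta)$.

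Fix $\chi\in C_c^\infty((-R,R))$ equal to $1$ on $[-R+\varepsilon,R-\varepsilon]$, and put $m_2(\zeta,\omega)=a(\zeta)\chi(\omega)$. Then
$$Dm_2=w(\zeta)\chi(\omega)+a(\zeta)\,\omega\chi'(\omega)$$
agrees with $m_1$ on the diagonal $\zeta=\omega$. Consequently
$$m_3=\frac{m_1-Dm_2}{i(\zeta-\omega)}$$
extends to a smooth function. Both $m_2$ and $m_3$ are supported in $[-R,R]^2$, and by (b),
$$t^{-1}Q_{m_1}=\partial_tQ_{m_2}+\partial_yQ_{m_3}.$$
Take $A=\operatorname{Re}Q_{m_2}$ and $B=\operatorname{Re}Q_{m_3}$, and apply (c). ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Apply Lemma 3 to $f1_{|f|>\lambda}$, once with $r=\varepsilon$ and once with $r=R$. Let $(x_k,\xi_k,s_k)$ be the combined list of tops, and let $E=\bigcup_kT(x_k,\xi_k,s_k)$. The required bound on $\sum_k s_k$ holds.

By (1), $M_rf\le M_r(f1_{|f|>\lambda})+\lambda$. Since $|F|\le CM_\varepsilon f$ and $[-6\varepsilon,6\varepsilon]\subset\Theta$, we obtain
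$$|F|\le C\lambda\ \text{ outside }E,\qquad M_Rf\le2\lambda\ \text{ outside }\bigcup_kT^{6R}(x_k,\xi_k,s_k). \tag{4}$$
The first bound controls the supremum in the size. It remains to show, for each tent $T=T(x,\xi,s)$, that
$$\int_{T\setminus(T^b(x,\xi,s)\cup E)}|F|^2\le C\lambda^2s. \tag{5}$$

Define
$$\tau(y)=\sup_k\ \min\Big\{(s_k-|y-x_k|)_+,\ \frac{6R}{|\xi-\xi_k|}\Big\},$$
with the conventions $6R/0=\infty$ and $\sup\emptyset=0$. This function is nonnegative, bounded and $1$-Lipschitz. We split the integral in (5) along the null set $t=\tau(y)$.

**Above the graph.** If $t>\tau(y)$, then $(y,\xi,t)$ lies in none of the sets $T^{6R}(x_k,\xi_k,s_k)$. By (4), the functions of Lemma 4 satisfy $|A|+|B|\le C\lambda^2$ at such points $(y,t)$.

For $\delta>0$ let
$$U_\delta=\{(y,t):\ \tau(y)+\delta<t<s-|y-x|\}.$$
The function $\tau(y)+|y-x|$ does not decrease as $y$ moves away from $x$. So $U_\delta$, if nonempty, is the region between two $1$-Lipschitz graphs over an interval of length at most $2s$, and the graphs meet at its endpoints. Lemma 4 and Green's theorem give
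$$\iint_{U_\delta}\int_{t(\eta-\xi)\in\Theta'}|F|^2\,d\eta\,dy\,dt\le\oint_{\partial U_\delta}(B\,dt-A\,dy)\le4s\,\sup_{\partial U_\delta}(|A|+|B|)\le C\lambda^2s .$$
Letting $\delta\to0$ bounds the part of (5) with $t>\tau(y)$.

**Below the graph.** Fix $(y,t)$ with $t<\tau(y)$, and let $N=\{\eta:(y,\eta,t)\in T\setminus E\}$. For each $t'\in(t,\tau(y))$ there is an index $k$ with
$$|y-x_k|+t\le s_k\quad\text{and}\quad|\xi-\xi_k|\le6R/t'.$$
Then $N\subset(\xi+t^{-1}\Theta)\setminus(\xi_k+t^{-1}\Theta)$. These two intervals are translates of each other, so $|N|\le|\xi-\xi_k|\le6R/t'$. Letting $t'\to\tau(y)$ gives $|N|\le6R/\tau(y)$.

Integrating over $0<t<\tau(y)$ and $|y-x|\le s$, we see that the part of $T\setminus E$ below the graph has volume at most $12Rs$. On it, $|F|\le C\lambda$ by (4). This proves (5). ∎

*Proof of Theorem 1.* For $p=\infty$, take $\lambda=\|f\|_\infty$ in Theorem 2. The family of tents is then empty, so $\|F\|_{L^\infty(S)}\le C\|f\|_\infty$.

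For $f\in L^p$ with $2\le p<\infty$, Theorem 2 applies to every $\lambda>0$ and gives
$$\mu(S(F)>C\lambda)\le40\lambda^{-2}\int_{|f|>\lambda}|f|^2 .$$
This implies the weak bound at $p=2$. For $p>2$ it yields
$$\|F\|_{L^p(S)}^p\le40\,C^p\int|f(x)|^2\int_0^{|f(x)|}p\lambda^{p-3}\,d\lambda\,dx=\frac{40\,p\,C^p}{p-2}\,\|f\|_p^p .\qquad∎$$

## 5. Two complements

The proof of the embedding theorem is complete. We now recover two further statements of [DT].

### 5.1. Dependence on $\phi$

Do and Thiele note that their constant depends on $\phi$ only through $\sup_u\big(\langle u\rangle^3|\phi(u)|+\langle u\rangle^2|\phi'(u)|\big)$, where $\langle u\rangle=1+|u|$. Our proof gives this too.

Normalize so that $|\phi(u)|\le\langle u\rangle^{-3}$. By (2) and (c), it suffices to show that $K_{m_2}$ and $K_{m_3}$ are $O(\langle u\rangle^{-2}\langle v\rangle^{-2})$, with constants depending only on $\Theta$ and $b$.

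Let $\kappa(u,v)=\langle u\rangle^{-3}\langle v\rangle^{-3}\langle u-v\rangle^{-1}$. Since
$$K_{m_0}(u,v)=\phi(u)\overline{\phi(v)}\int_{\Theta'}e^{i\theta(u-v)}\,d\theta,$$
we have $K_{m_1}=O(\kappa)$. The inverse Fourier transform of $w$ is $\int K_{m_1}(u+\rho,\rho)\,d\rho=O(\langle u\rangle^{-4})$. The inverse Fourier transform of $a$ obeys the same bound, because $\|a\|_1=O(1)$ and $a'$ is $w$ times a fixed $C_c^\infty$ function.

Thus $K_{m_2}$ and $K_{Dm_2}$ are $O(\langle u\rangle^{-4}\langle v\rangle^{-4})$, and
$$(\partial_u+\partial_v)K_{m_3}=K_{m_1}-K_{Dm_2}=O(\kappa).$$
Integrate this from $(u,v)$ to infinity in one of the directions $\pm(1,1)$. If $u$ and $v$ have the same sign, moving away from the origin gives $O(\langle u\rangle^{-2}\langle v\rangle^{-3})$. Otherwise, either direction gives $O(\langle u-v\rangle^{-4})$, and $\langle u-v\rangle\ge\max(\langle u\rangle,\langle v\rangle)$. Both bounds suffice.

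### 5.2. The bilinear Hilbert transform

For completeness we include the application, following the reduction in [DT, Section 6].

**Corollary 5** (Lacey–Thiele [LT1]). *Let $(\beta_1,\beta_2,\beta_3)$ be a unit vector orthogonal to $(1,1,1)$ with distinct entries. Let $2<p_j<\infty$ with $\sum_{j=1}^3 1/p_j=1$. There is a constant $C$ such that, for all Schwartz functions $f_1,f_2,f_3$,*
$$\Big|\,\mathrm{p.v.}\int\!\!\int\prod_{j=1}^3f_j(x-\beta_jt)\,dx\,\frac{dt}t\Big|\le C\prod_{j=1}^3\|f_j\|_{p_j}.$$

*Proof.* Normalize so that $\|f_j\|_{p_j}=1$. Let $(\alpha_j)$ be a unit vector orthogonal to $(\beta_j)$ and $(1,1,1)$. Then $\alpha_j\ne0$, and $|\alpha_i\beta_j-\alpha_j\beta_i|=3^{-1/2}$ for $i\ne j$. With $b=1/4$, the three intervals $\{\theta:|\alpha_j\theta+\beta_j|\le b\}$ are therefore disjoint.

Choose $\phi$ with $\widehat\phi\ge0$ and $\widehat\phi(0)>0$, and let $F_j$ be the transform of $f_j$. Put
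$$\Phi_j(y,\eta,t)=(y,\ \alpha_j\eta+\beta_j/t,\ t),\qquad G_j=F_j\circ\Phi_j,\qquad H(u,v)=\prod_j\widehat{f_j}(\alpha_ju+\beta_jv).$$
Fourier inversion gives $\int\prod_jf_j(x-\beta_jt)\,dx=c\iint H(u,v)e^{-itv}\,du\,dv$ with $c>0$. So the form to be estimated is a linear combination of $\int f_1f_2f_3$ and $\iint_{v>0}H$. Hölder's inequality bounds the first term. For the second, note that
$$\int G_1G_2G_3\,dy=c\iint H(u,v)\prod_j\widehat\phi\big(\alpha_jt(u-\eta)+\beta_j(tv-1)\big)\,du\,dv .$$
The last product is nonnegative and vanishes unless $|tv-1|<1/2$. By scaling, its integral in $(\eta,t)$ is a positive constant times $1_{v>0}$. It therefore suffices to bound $\int_X|G_1G_2G_3|$.

Let $L=2/\min_j|\alpha_j|$. The map $\Phi_j$ has constant Jacobian. It sends $T^L(x,\xi,s)$ onto the tent with top $(x,\alpha_j\xi,s)$ for the interval $\Theta_j=\beta_j+\alpha_j[-L,L]\supset[-b,b]$.

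For $n\in\mathbb Z$, apply Theorem 2 to $f_j$ and $\Theta_j$ with $\lambda=2^{n/p_j}$, and pull the tents back by $\Phi_j$. Let $E_n$ be the union of the resulting sets $T^L$ over $j=1,2,3$, and let $\sigma_n$ be the sum of their heights.

Each point of $T^L(x,\xi,s)$ lies in at most one of the three sets $\Phi_j^{-1}\big(T^b(x,\alpha_j\xi,s)\big)$. Using the supremum bound for one factor and Cauchy–Schwarz for the other two, we get
$$\int_{T^L(x,\xi,s)\setminus E_{n+1}}|G_1G_2G_3|\le C2^ns .$$
The set $E_n$ is empty for large $n$, and each $G_j$ vanishes outside $\bigcup_nE_n$. Hence
$$\int_X|G_1G_2G_3|\le\sum_n\int_{E_n\setminus E_{n+1}}|G_1G_2G_3|\le C\sum_n2^n\sigma_n\le C\sum_j\int|f_j|^2\sum_{n:\ 2^n<|f_j|^{p_j}}2^{n(1-2/p_j)} .$$
Since $p_j>2$, the right side is at most $C\sum_j\|f_j\|_{p_j}^{p_j}=3C$. ∎
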